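\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{Explicit Certificates of Anti-Concentration\\ via Coordinate Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

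\begin{document}
\maketitle

\begin{abstract}
An isotropic point set in $\R^d$ is $\delta$-anti-concentrated when no slab of
half-width $\delta$ contains more than an $O(\delta)$ fraction of it. Bakshi,
Kothari, Rajendran, Tulsiani and Vijayaraghavan (FOCS 2024) gave sum-of-squares
certificates of degree $O_\delta(\log d)$ for this property, for samples from a
class of distributions that includes product distributions and $\ell_p$ balls.
They obtain the certificate by duality, after repeatedly re-weighting a
pseudo-distribution.

We give a short direct proof, in which the degree does not depend on $d$. We
round a unit vector $v$ to a sparse unit vector by sampling coordinates with
probabilities $v_j^2$. The probability of each outcome is a sum of squares on the
sphere, so the analysis of the rounding is itself the certificate. We need neither
certifiable hypercontractivity nor independence of the squared coordinates. We do
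use a weak form of a condition on odd moments, which the original proof uses and
the original statement omits.
\end{abstract}

\section{Introduction}

Let $X\in\R^d$ be a random vector with mean zero and identity covariance. We call
it \emph{$\delta$-anti-concentrated} if $\Pr[|\ip{X,v}-a|\le\delta]\le C\delta$
for all unit vectors $v$ and all $a\in\R$, where $C$ is a fixed constant. A large
sample from such a distribution has the same property. The task in this paper is
to \emph{certify} that it does, by an efficiently checkable proof that covers all
directions at once.

Sum-of-squares (SoS) certificates of anti-concentration were introduced by
Karmalkar, Klivans and Kothari~\cite{KKK} and by Raghavendra and Yau~\cite{RY}
for list-decodable regression, and were later used for subspace
recovery~\cite{BK}. These constructions rely on rotational invariance. Bakshi,
Kothari, Rajendran, Tulsiani and Vijayaraghavan~\cite{BKRTV} went beyond that
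case. Their certificate has degree $O_\delta(\log d)$, and they infer its
existence without constructing it. This suggests a question.

\begin{quote}\centering\em
Can a certificate of anti-concentration for these distributions be written down
directly?
\end{quote}

We show that it can. The only result about sums of squares that we import is the
classical description of non-negative polynomials in one variable.

\subsection{Our Results}

The form of independence that we use is the following.

\begin{definition}[Unmatched moments]\label{def:unmatched}
An exponent vector $\alpha\in\mathbb{Z}_{\ge0}^d$ is \emph{unmatched} if
$\alpha_j=1$ for some $j$. The \emph{unmatched moments} of $X$ are the numbers
$\E X^\alpha=\E\prod_jX_j^{\alpha_j}$ for unmatched $\alpha$.
\end{definition}

Unmatched moments vanish for every centered product distribution, symmetric or
not. They also vanish for every \emph{unconditional} distribution, meaning one
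that is invariant under sign changes of the coordinates. Uniform distributions on
$\ell_p$ balls are unconditional.

For samples $x_1,\dots,x_n$ from a distribution with mean $\mu$ and covariance
$\Sigma$, the program studied in~\cite{BKRTV} is
\begin{equation}\label{eq:program}
\max_{w,v}\ \frac1n\sum_{i=1}^n w_i\quad\text{s.t.}\quad
w_i^2=w_i,\quad w_i\ip{x_i-\mu,v}^2\le\delta^2w_i\quad(i\in[n]),\qquad
v^\top\Sigma v=1 .
\end{equation}

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:informal}
Let $\calD$ be $\delta$-anti-concentrated and strictly sub-exponential, and
suppose its unmatched moments vanish up to degree $\poly(1/\delta)$. Draw
$n\ge d^{\poly(1/\delta)}$ samples from any affine image of $\calD$. With high
probability there is an SoS proof of degree $\exp(\poly(1/\delta))$ that the value
of~\eqref{eq:program} is $O(\delta)$. It can be found in time
$\poly(n)\,d^{O_\delta(1)}$.
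\end{theorem}

The formal theorem allows non-zero unmatched moments, at a cost in the degree. It
also matches the true anti-concentration bound of $\calD$, up to an arbitrarily
small widening of the slab and an arbitrarily small additive error.

\begin{remark}[Comparison to prior work]
The main theorem of~\cite[Theorem~3.1]{BKRTV} has degree
$t=\log d\cdot\exp(1/\delta^4)^{\exp(1/\delta^2)}$ and takes $d^t$ samples.
Theorem~\ref{thm:informal} removes the factor $\log d$ and one exponential, so
time and sample size become polynomial in $d$. Two hypotheses of~\cite{BKRTV} are
not needed: certifiable hypercontractivity, and almost independence of the squares
$X_j^2$.
\end{remark}

\begin{remark}[The independence hypothesis]\label{rem:hyp}
The definition printed in~\cite{BKRTV} expresses almost $k$-wise independence only
through products of squared coordinates. The proof there (Section~4.1.2) also
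assumes that the distribution is unconditional, in order to discard all monomials
with an odd exponent. Our condition is weaker. We therefore cover every
distribution to which that proof applies, and every example named in that paper.
The printed statement read literally, with an absolute hypercontractivity
constant, also follows (Corollary~\ref{cor:source}).

There is one reading that we do \emph{not} prove: the hypercontractivity constant
may grow with the moment, and nothing is assumed about odd exponents. The argument
of~\cite{BKRTV} does not prove it either. Appendix~\ref{app:bss} shows that it
would give a quasi-polynomial algorithm for a case of the best separable state
problem for which we know only of sub-exponential algorithms.
\end{remark}

\subsection{Technical Overview}

\paragraph{Reduction to a polynomial on the sphere.}
As in~\cite{KKK,RY}, we bound the indicator of $[-\delta,\delta]$ from above by a
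polynomial $p$ for which $F(v)=\E\,p(\ip{X,v})$ is $O(\delta)$ on the unit sphere.
The difficulty is to turn this true inequality into an SoS proof.

\paragraph{The existing approach.}
The proof in~\cite{BKRTV} first compares the moments along dense directions with
Gaussian moments. It then uses the re-weightings of~\cite{BKS} to fix the large
coordinates of $v$ one at a time, and a potential function to show that this
process stops. The remaining vector is either short or dense, and the two cases
are treated separately. A further re-weighting and SDP duality yield the
certificate.

\paragraph{A rounding whose probabilities are sums of squares.}
We replace all of these steps by one random experiment. Draw $m$ signed
coordinates, choosing $(j,\pm1)$ with probability $v_j^2(1\pm v_j)/2$. Let $u_j^2$
be the fraction of draws with coordinate $j$, and give $u_j$ the majority sign of
those draws. Each outcome $u$ is a numerical unit vector, so $\max F-F(u)$ is a
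non-negative number. Its probability is a sum of squares on the sphere. Hence
\[
\max F-\E_vF(u)=\sum_u \Pr\nolimits_v[u]\cdot\bigl(\max F-F(u)\bigr)
\]
is a sum of squares too.

\paragraph{The rounding nearly preserves $F$.}
The quantity $\E_v(u_j-v_j)^2$ is small by a variance bound. It is a polynomial in
the single variable $v_j$, so that bound automatically has an SoS proof. We deduce
that rounding changes the mean of a monomial $v^\alpha$ by at most a small
multiple of $\prod_{j:\alpha_j\ge2}v_j^2$. If $F$ has no unmatched monomials,
these errors have a sum that does not grow with $d$, because $\sum_jv_j^2=1$.

\subsection{Related work}

The closest technique comes from optimization over the simplex.
Nesterov~\cite{Nes} rounded a point of the simplex to the empirical distribution
of a few samples from it, in the spirit of Maurey's empirical method. De Klerk,
Laurent and Parrilo~\cite{KLP} proved dimension-free error bounds for polynomials
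of any fixed degree, and de Klerk, Laurent and Sun~\cite{KLS} rederived them by
Bernstein approximation; see~\cite{BCCF} for a recent extension. If $F$ is even in
each variable, it is a polynomial on the simplex in $(v_j^2)_j$, and $\E_vF(u)$ is
exactly its Bernstein approximation. What we add is the treatment of signs and the
application to anti-concentration.

Averaging against an SoS kernel is also the method behind the general convergence
bounds for SoS on the sphere~\cite{Rez,FF}, where the degree is linear in $d$. Our
polynomial $p$ is obtained by the Fourier mollification technique
of~\cite{KNW,DKN}. Upper bounds on moments are now known to be certifiable for all
subgaussian~\cite{DHPT} and log-concave~\cite{Sto} distributions. Such bounds lose
constant factors, so they do not directly control $F$, which depends on
cancellation between moments.

\paragraph{Organization of the paper.}
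Section~\ref{sec:prelims} fixes notation and constructs $p$.
Section~\ref{sec:program} derives the main theorem from a statement about
polynomials on the sphere, which Section~\ref{sec:sampling} proves. That completes
the proof. Section~\ref{sec:reasonable} and Appendix~\ref{app:bss} compare our
hypotheses with those of~\cite{BKRTV}.

\section{Preliminaries}\label{sec:prelims}

Throughout, $d\ge2$ and $\Sph$ is the unit sphere in $\R^d$. We write
$|\alpha|=\sum_j\alpha_j$, and $R(\alpha)=\{j:\alpha_j\ge2\}$ for the set of
repeated coordinates. For $S\subseteq[d]$ we put $v^{2S}=\prod_{j\in S}v_j^2$.

\subsection{The Sum-of-Squares framework}

For a system $\calA=\{g_i\ge0,\ h_j=0\}$, we write $\calA\vdash_t\{f\ge0\}$ if
$f=s_0+\sum_is_ig_i+\sum_jq_jh_j$, where the $s_i$ are sums of squares, the $q_j$
are polynomials, and every term has degree at most $t$.

For polynomials $f,g$ in $v$ of degree at most $t$, we write $f\preceq_tg$ if
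$g-f$ agrees on $\Sph$ with a sum of squares of degree at most $t$. This is the
same as $\{\|v\|^2=1\}\vdash_t\{f\le g\}$, since a polynomial that vanishes on
$\Sph$ is divisible by $\|v\|^2-1$. Such inequalities can be added and chained. If
$f\succeq_t0$ and $g\succeq_{t'}0$, then $fg\succeq_{t+t'}0$.

\begin{fact}[Markov--Luk\'acs; see~\cite{PR}]\label{fact:uni}
Let $h$ be a real univariate polynomial of degree at most $\ell$. If $h\ge0$ on
$\R$, then $h$ is a sum of squares. If $h\ge0$ on $[a-\delta,a+\delta]$ with
$\delta>0$, then $h(z)=s_0(z)+s_1(z)(\delta^2-(z-a)^2)$, where $s_0,s_1$ are sums
of squares and both terms have degree at most $\ell+1$.
\end{fact}

\begin{fact}[Monomials on the sphere]\label{fact:mono}
If $|\alpha|=r$, then $v^{2\alpha}\preceq_{2r}1$ and $\pm v^\alpha\preceq_{2r}1$.
Also $\sum_{|S|=r}v^{2S}\preceq_{2r}1/r!$.
\end{fact}

\begin{proof}
For the first and last claims, drop terms from
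$\|v\|^{2r}=\sum_{|\alpha|=r}\binom r\alpha v^{2\alpha}$. For the second, use
$2(1\pm v^\alpha)=(1\pm v^\alpha)^2+(1-v^{2\alpha})$.
\end{proof}

\subsection{Distributions}

Let $X\sim\calD$ have mean zero and identity covariance. We call $\calD$
\emph{strictly sub-exponential} if there are constants $\eps,c>0$ such that
$\Pr[|\ip{X,u}|\ge s]\le2\exp(-s^{1+\eps}/c)$ for all $u\in\Sph$ and $s\ge0$.
Implicit constants, including the exponent in $\poly(\cdot)$, may depend on
$\eps$, $c$ and the anti-concentration constant $C$. Integrating the tail and then
applying H\"older's inequality gives a constant $K=K(\eps,c)\ge1$ with
\begin{equation}\label{eq:moments}
(\E|\ip{X,u}|^q)^{1/q}\le Kq^{1/(1+\eps)}\quad(u\in\Sph,\ q\ge1),
\qquad \E|X^\alpha|\le(K|\alpha|)^{|\alpha|}.
\end{equation}

\begin{definition}[Slab probability and dependence]
We set
\[
Q(a,\delta)=\sup_{u\in\Sph}\Pr\bigl[|\ip{X,u}-a|\le\delta\bigr],
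\qquad
\Lambda_k=\max_{S\subseteq[d]}
\sum_{\substack{\alpha\text{ unmatched}\\|\alpha|\le k,\ R(\alpha)=S}}|\E X^\alpha| .
\]
\end{definition}

Thus $\Lambda_k=0$ for product distributions, $k$-wise independent distributions
and unconditional distributions.

\subsection{Polynomial approximation to the box indicator}

Given $0<\eta\le1/2$, let $L=2/\eta^2$, and let $k=k(\eta)$ be the least even
integer that is at least $(2eKL)^{1+1/\eps}$. Note that $k=\poly(1/\eta)$ and
$k\ge2KL\ge1/\eta$.

\begin{lemma}[Box majorant]\label{lem:box}
Let $\calD$ be strictly sub-exponential, $a\in\R$ and $\delta>0$. There is a
univariate polynomial $p$ of degree $k$ such that
\begin{enumerate}
\item $p\ge0$ on $\R$, and $p\ge1$ on $[a-\delta,a+\delta]$;
\item $p(\ip{x,v})=\sum_{|\alpha|\le k}b_\alpha x^\alpha v^\alpha$ with
$|b_\alpha|\le L^k$;
\item $\E\,p(\ip{X,u})\le Q(a,\delta+2\eta)+3\eta$ for all $u\in\Sph$.
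\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ have the Fej\'er density $(1-\cos Ly)/(\pi Ly^2)$, whose characteristic
function is $\max(1-|\xi|/L,0)$. Then $\Pr[|Y|>\eta]\le4/(\pi L\eta)\le\eta$. By
Fourier inversion,
\[
f(z):=\Pr\bigl[|z-a+Y|\le\delta+\eta\bigr]
=\frac2\pi\int_0^L\Bigl(1-\frac\xi L\Bigr)\frac{\sin((\delta+\eta)\xi)}{\xi}
\cos((z-a)\xi)\,d\xi .
\]
The first expression shows that $0\le f\le1$, that $f\ge1-\eta$ when
$|z-a|\le\delta$, and that $f\le\eta$ when $|z-a|>\delta+2\eta$. The second shows
that $|f^{(j)}|\le L^j$ for $j\ge1$. Define
\[
p(z)=\eta+\sum_{j=0}^{k-1}\frac{f^{(j)}(0)}{j!}z^j+\frac{(Lz)^k}{k!}.
\]
Taylor's theorem gives $f+\eta\le p\le f+\eta+2(Lz)^k/k!$ on $\R$. The lower bound
proves (1). Item (2) holds because multinomial coefficients of order $j$ are at
most $j!$. Item (3) follows from the upper bound, since
$\E f(\ip{X,u})\le Q(a,\delta+2\eta)+\eta$ and, by~\eqref{eq:moments},
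\[
\frac{2L^k\,\E\ip{X,u}^k}{k!}\le2\bigl(eKL\,k^{-\eps/(1+\eps)}\bigr)^k
\le2^{1-k}\le\frac1k\le\eta. \qedhere
\]
\end{proof}

\section{Anti-concentration program}\label{sec:program}

For samples $x_1,\dots,x_n$ and a slab centered at $a\in\R$, consider
\[
\calA_{a,\delta}=\Bigl\{\,w_i^2=w_i,\quad
w_i(\ip{x_i,v}-a)^2\le\delta^2w_i\quad(i\in[n]),\qquad\|v\|^2=1\,\Bigr\}.
\]
The system in~\cite[Theorem~3.1]{BKRTV} is $\calA_{0,\delta}$.

\begin{theorem}[Certifying anti-concentration]\label{thm:main}
Let $\calD$ be an isotropic, strictly sub-exponential distribution on $\R^d$. Let
$a\in\R$, $\delta>0$, $0<\eta\le1/2$, $0<\rho<1$ and $k=k(\eta)$. Draw
$n\ge(dk^3)^{2k}/\rho^2$ independent samples from $\calD$. With probability at
least $1-\rho$,
\[
\calA_{a,\delta}\ \vdash_t\
\Bigl\{\frac1n\sum_{i=1}^nw_i\le Q(a,\delta+2\eta)+5\eta\Bigr\},
\qquad t=k^{O(k)}(1+\Lambda_k)^6 .
\]
In particular, if $\delta<1$ and $\calD$ is $\delta$-anti-concentrated, then
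$\eta=\delta/5$ gives the bound $(2C+1)\delta$.
\end{theorem}

The work is done by the next statement, which involves no distribution. We defer
its proof to Section~\ref{sec:sampling}. For $F=\sum_\alpha F_\alpha v^\alpha$,
put
\[
\|F\|_*=\max_{S\subseteq[d]}\ \sum_{\alpha:\,R(\alpha)=S}|F_\alpha| .
\]

\begin{theorem}[Dimension-free certificates on the sphere]\label{thm:sphere}
Let $F$ be a polynomial of degree at most $k$, where $k\ge1$. For every integer
$m\ge k^2$,
\[
F\ \preceq_{6m}\ \max_{\Sph}F+11\,k\,m^{-1/6}\,\|F\|_* .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $p$ from Lemma~\ref{lem:box}, and set $F(v)=\E\,p(\ip{X,v})$ and
$\widehat F(v)=\frac1n\sum_ip(\ip{x_i,v})$.

\emph{Step 1: removing the indicators.} By Fact~\ref{fact:uni}, $p$ is a sum of
squares and $p-1=s_0+s_1\cdot(\delta^2-(z-a)^2)$. Modulo $w^2-w$ we have
\[
p(z)-w=(1-w)^2p(z)+w^2s_0(z)+s_1(z)\cdot w\bigl(\delta^2-(z-a)^2\bigr).
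\]
Substitute $(w,z)=(w_i,\ip{x_i,v})$ and average over $i$. This gives
$\calA_{a,\delta}\vdash_{k+3}\{\frac1n\sum_iw_i\le\widehat F(v)\}$.

\emph{Step 2: passing to the population.} Write
$\widehat F-F=\sum_{|\alpha|\le k}e_\alpha v^\alpha$. By~\eqref{eq:moments},
\[
\E|e_\alpha|\le L^k\sqrt{\E X^{2\alpha}/n}\le(2KLk)^k/\sqrt n\le k^{2k}/\sqrt n .
\]
There are at most $(2d)^k$ terms. By Markov's inequality,
$\sum_\alpha|e_\alpha|\le1/k\le\eta$ except with probability
$(2d)^kk^{2k+1}/\sqrt n\le\rho$. In that case Fact~\ref{fact:mono} gives
$\widehat F\preceq_{2k}F+\eta$.

\emph{Step 3: bounding $F$.} We have $F_\alpha=b_\alpha\E X^\alpha$. If $\alpha$
is not unmatched and $R(\alpha)=S$, then the support of $\alpha$ is exactly $S$.
There are at most $\binom k{|S|}\le2^k$ such $\alpha$ with $|\alpha|\le k$. Hence
\[
\|F\|_*\le L^k\bigl(2^k(Kk)^k+\Lambda_k\bigr)\le k^{2k}(1+\Lambda_k).
\]
Apply Theorem~\ref{thm:sphere} with $m=\lceil(11k^{2k+2}(1+\Lambda_k))^6\rceil$.
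The error term is at most $1/k\le\eta$, so Lemma~\ref{lem:box} gives
$F\preceq_{6m}Q(a,\delta+2\eta)+4\eta$.

Chaining the three steps proves the theorem with $t=6m$. For the last sentence of
the theorem, a slab of half-width $7\delta/5$ is covered by two slabs of
half-width $\delta$.
\end{proof}

\subsection{Affine images and running time}

Suppose we observe $y_i=Ax_i+\mu$, with covariance $\Sigma=AA^\top$. Substituting
$A^\top v$ for $v$ turns a certificate for $\calA_{0,\delta}$ into one for the
program~\eqref{eq:program} on the points $y_i$. It can be found without knowing
$A$. Whiten the points using $\mu$ and $\Sigma$ (within the range of $\Sigma$),
form $\widehat F$ from them, and minimize $\lambda$ subject to
$\widehat F\preceq_t\lambda$. The new $\widehat F$ is the old one composed with a
linear isometry, so Steps 2 and 3 bound the optimum. By Step 1, every feasible
$\lambda$ is a valid bound for the given points.

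This is a semidefinite program of size $d^{O(t)}$. We bound its solutions by
integration, as in~\cite{RW}. In a basis orthonormal for the uniform measure on
$\Sph$, a Gram matrix of $\lambda-\widehat F$ has trace
$\int_\Sph(\lambda-\widehat F)\le\lambda$. The identity matrix represents a
constant, so there are also strictly feasible solutions near the optimum. The
ellipsoid method therefore solves the program to accuracy $\eta$ in time
$\poly(n,d^t)$.

One may also whiten with the empirical mean and covariance. Up to an isometry,
this applies to the whitened points an affine map within $O(d/\sqrt n)$ of the
identity, with probability $0.99$. Each empirical moment of degree at most $k$
then moves by $(dk)^{O(k)}/\sqrt n$, which Step 2 absorbs once
$n\ge(dk)^{O(k)}$.

\section{Sampling coordinates over the sphere}\label{sec:sampling}

We now prove Theorem~\ref{thm:sphere}. Fix $m\ge k^2$ and put $\gamma=4m^{-1/6}$.

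\begin{definition}[Rounding by sampling]
Given $v\in\Sph$, draw $m$ independent pairs $(j,s)\in[d]\times\{\pm1\}$ with
probabilities
\[
\pi_{j,s}(v)=\tfrac12\,v_j^2\,(1+sv_j).
\]
Let $N_j$ be the number of draws with coordinate $j$, and $M_j$ the sum of their
signs. The output is the unit vector $u$ with
\[
u_j=\sgn(M_j)\sqrt{N_j/m},\qquad\text{where }\sgn(0)=1 .
\]
\end{definition}

The vector $u$ depends only on the sequence of draws
$\omega=(\omega_1,\dots,\omega_m)$. If $g(\omega,v)$ is a polynomial in $v$ for
each $\omega$, then its expectation
\[
\E_v[g]=\sum_\omega\pi_{\omega_1}(v)\cdots\pi_{\omega_m}(v)\,g(\omega,v)
\]
is a polynomial in $v$. Fact~\ref{fact:mono} gives $\pi_{j,s}\succeq_40$.
Therefore
\begin{equation}\label{eq:monotone}
g(\omega,\cdot)\succeq_{2k}0\ \text{ for all }\omega
\qquad\Longrightarrow\qquad \E_v[g]\succeq_{6m}0 .
\end{equation}

We first show that each coordinate is estimated well, even when a few draws are
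fixed.

\begin{lemma}[One coordinate]\label{lem:coord}
Let $B$ be an event determined by the first $r\le\sqrt m/2$ draws. For every
$j\in[d]$,
\[
\E_v\bigl[\one_B\,(u_j-v_j)^2\bigr]\ \preceq_{6m}\ \gamma^2\,\E_v[\one_B].
\]
\end{lemma}

\begin{proof}
By linearity we may assume that $B$ specifies the first $r$ draws. On $\Sph$, the
two sides then equal $P(v)h(v_j)$ and $P(v)\gamma^2$, where
$P=\pi_{\omega_1}\cdots\pi_{\omega_r}\succeq_{4r}0$ and $h(z)=\E(u_j-z)^2$. In
this last expectation the first $r$ draws are fixed. Each other draw is $(j,1)$,
is $(j,-1)$, or has another coordinate, with probabilities
\[
z^2(1+z)/2,\qquad z^2(1-z)/2,\qquad 1-z^2 .
\]
So $h$ is a univariate polynomial of degree at most $3(m-r)+2$. It suffices to
show that $h\le\gamma^2$ on $[-1,1]$. Indeed, Fact~\ref{fact:uni} and
$1-v_j^2\succeq_20$ then give the lemma in degree $4r+3(m-r)+3\le6m$.

Fix $z\in[-1,1]$, and let $\Delta=|N_j/m-z^2|$ and $\Delta'=|M_j/m-z^3|$. The
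contributions of a free draw to $N_j$ and $M_j$ have means $z^2$ and $z^3$, and
variances at most $1$. The contributions of a fixed draw are within $2$ of these
means. Hence
\[
\E\Delta,\ \E\Delta'\ \le\ \frac1{\sqrt m}+\frac{2r}m\ \le\ \frac2{\sqrt m}.
\]
We always have $\bigl||u_j|-|z|\bigr|\le\Delta^{1/2}$. If $\sgn(M_j)$ and $z$ have
opposite signs, then also $|z|^3\le\Delta'$. In all cases, therefore,
$|u_j-z|\le\Delta^{1/2}+2(\Delta')^{1/3}$. By the inequalities of Minkowski and
Jensen,
\[
\sqrt{h(z)}\le(2/\sqrt m)^{1/2}+2(2/\sqrt m)^{1/3}\le\gamma. \qedhere
\]
\end{proof}

Next we pass to monomials. The factor $v^{2S}$ in the error is what removes the
dependence on $d$.

\begin{lemma}[One monomial]\label{lem:monomial}
If $|\alpha|\le k$ and $S=R(\alpha)$, then
$\ \pm\bigl(\E_v[u^\alpha]-v^\alpha\bigr)\preceq_{6m}k\gamma\,v^{2S}$.
\end{lemma}

\begin{proof}
Let $S=\{j_1,\dots,j_r\}$ and write $v^\alpha=v^{2S}v^\beta$. Then
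$2r+|\beta|\le k\le\sqrt m$ and
\[
u^\alpha=m^{-r}N_{j_1}\cdots N_{j_r}\,u^\beta .
\]
The product $N_{j_1}\cdots N_{j_r}$ counts the ordered $r$-tuples of distinct
draws whose coordinates are $j_1,\dots,j_r$. Let $B$ be the event that the first
$r$ draws form such a tuple. Permuting the draws changes neither $u$ nor the
probability of $\omega$. So
\[
\E_v[u^\alpha]=\tau\,\E_v[\one_Bu^\beta],\qquad
\tau=\frac{m(m-1)\cdots(m-r+1)}{m^r},
\]
and $0\le1-\tau\le r^2/m\le r\gamma$. On $\Sph$ we have $\E_v[\one_B]=v^{2S}$, and
hence
\begin{equation}\label{eq:diff}
\E_v[u^\alpha]-v^\alpha=\E_v\bigl[\one_B\,(\tau u^\beta-v^\beta)\bigr].
\end{equation}

Now fix $\omega$, so that $u$ is a numerical unit vector. Exchanging one factor at
a time writes $u^\beta-v^\beta$ as a sum of terms $(u_j-v_j)g$, with $\beta_j$
terms for each $j$. Each $g$ is a monomial in $v$ of degree less than $k$, with
coefficient in $[-1,1]$, so $g^2\preceq_{2k}1$. Expanding the square
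$(u_j-v_j\mp\gamma g)^2$ gives
$\pm(u_j-v_j)g\preceq_{2k}(u_j-v_j)^2/(2\gamma)+\gamma/2$. Since
$|\tau u^\beta-u^\beta|\le r\gamma$, we obtain
\[
\pm(\tau u^\beta-v^\beta)\ \preceq_{2k}\
r\gamma+\sum_j\beta_j\Bigl(\frac{(u_j-v_j)^2}{2\gamma}+\frac\gamma2\Bigr).
\]
Multiply by $\one_B$ and take expectations using~\eqref{eq:monotone}. The left
side becomes $\pm$\eqref{eq:diff}. By Lemma~\ref{lem:coord}, the right side is
$\preceq_{6m}(r+|\beta|)\gamma\,v^{2S}$, and $r+|\beta|\le k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Every outcome $u$ is a unit vector, so~\eqref{eq:monotone} gives
$\E_v[F(u)]\preceq_{6m}\max_\Sph F$. By Lemma~\ref{lem:monomial} and
Fact~\ref{fact:mono},
\[
F(v)-\E_v[F(u)]\ \preceq_{6m}\ k\gamma\sum_\alpha|F_\alpha|\,v^{2R(\alpha)}
\ \preceq_{6m}\ k\gamma\|F\|_*\sum_{r\le k/2}\ \sum_{|S|=r}v^{2S}
\ \preceq_{6m}\ e\,k\gamma\|F\|_* .
\]
Add the two inequalities and use $4e<11$.
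\end{proof}

\section{Reasonably anti-concentrated distributions}\label{sec:reasonable}

In~\cite[Section~2.3 and Theorem~3.1]{BKRTV}, an isotropic distribution is
\emph{reasonably anti-concentrated} if
\begin{itemize}
\item[(a)] it is $\delta$-anti-concentrated;
\item[(b)] it is strictly sub-exponential;
\item[(c)] $\E\ip{X,v}^{2h}\le c_h^{2h}\|v\|^{2h}$ has an SoS proof, where
$c_h=O(1)$ and $h=\exp\bigl((1/\delta^2)^{\exp(1/\delta^4)}\bigr)$;
\item[(d)] $\E\prod_{j\in S}X_j^2=1\pm o_d(1)$ whenever $|S|\le\exp(1/\delta^2)$.
\end{itemize}
As noted in Remark~\ref{rem:hyp}, the proof there also uses that
\begin{itemize}
\item[(e)] $\E X^\alpha=0$ whenever some $\alpha_j$ is odd.
\end{itemize}

\begin{corollary}\label{cor:source}
Let $\calD$ satisfy \textup{(a)} and \textup{(b)}. Suppose that it satisfies
\textup{(e)}, or is a product distribution, or satisfies \textup{(c)} with $c_h$
at most an absolute constant $c_0$. If $n\ge d^{\poly(1/\delta)}$, then with
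probability at least $1-1/(100d)$,
\[
\calA_{0,\delta}\ \vdash_{\exp(\poly(1/\delta))}\
\Bigl\{\frac1n\sum_{i=1}^nw_i\le O(\delta)\Bigr\}.
\]
\end{corollary}

\begin{proof}
We may assume that $\delta$ is below any fixed constant, since otherwise the bound
$w_i\le1$ suffices. We apply Theorem~\ref{thm:main} with $\eta=\delta/5$, and need
only check that $\Lambda_k\le k^{O(k)}$. In the first two cases $\Lambda_k=0$.

In the third case, let $q=\min(d,h)$. By Jensen's inequality,
$\E\ip{X,u}^{2q}\le c_0^{2q}$ for all $u\in\Sph$. Averaging over $u$ gives
\[
c_0^{2q}\ \ge\ \frac{(2q-1)!!\ \E\|X\|^{2q}}{d(d+2)\cdots(d+2q-2)}
\ \ge\ \frac{q!\,d^q}{(3d)^q}\ \ge\ \Bigl(\frac q9\Bigr)^q .
\]
So $q\le9c_0^2$. For small $\delta$ we have $h>9c_0^2$, and thus $d\le9c_0^2$. Now
\eqref{eq:moments} gives $\Lambda_k\le(2d)^k(Kk)^k=k^{O(k)}$.
\end{proof}

The third case is degenerate, and we include it only to cover the literal
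statement. The first two cases carry the content. They include the bounded product
distributions and the $\ell_p$ balls ($p>1$) of~\cite{BKRTV}.

\begin{remark}[The constant in the bound]
The conclusion in~\cite{BKRTV} is displayed as $\delta$ and described in the text
as $O(\delta)$. A constant is needed in general, because the true value of the
program is about $Q(0,\delta)$, which can exceed $\delta$. If
$Q(0,(1+\theta)\delta)\le(1-\theta)\delta$ for a constant $\theta\in(0,1)$, then
Theorem~\ref{thm:main} with $\eta=\theta\delta/5$ certifies the bound $\delta$
itself.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AHR} P.~Anderson, S.~B. Hopkins and A.~Rajaraman.
A simple algorithm for best separable state. arXiv:2608.10147, 2026.

\bibitem{BK} A.~Bakshi and P.~K. Kothari.
List-decodable subspace recovery: dimension independent error in polynomial time.
SODA 2021. arXiv:2002.05139.

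\bibitem{BKRTV} A.~Bakshi, P.~K. Kothari, G.~Rajendran, M.~Tulsiani and
A.~Vijayaraghavan. Efficient certificates of anti-concentration beyond Gaussians.
FOCS 2024. arXiv:2405.15084. Section numbers refer to the arXiv version.

\bibitem{BKS} B.~Barak, P.~K. Kothari and D.~Steurer.
Quantum entanglement, sum of squares, and the log rank conjecture. STOC 2017.

\bibitem{BCCF} M.~Bernasconi, M.~Castiglioni, A.~Celli and G.~Farina.
A unifying framework for quasi-polynomial optimization of fixed-degree
polynomials. arXiv:2607.25693, 2026.

\bibitem{KLP} E.~de Klerk, M.~Laurent and P.~A. Parrilo.
A PTAS for the minimization of polynomials of fixed degree over the simplex.
\emph{Theoret. Comput. Sci.} 361, 2006.

\bibitem{KLS} E.~de Klerk, M.~Laurent and Z.~Sun.
An alternative proof of a PTAS for fixed-degree polynomial optimization over the
simplex. \emph{Math. Program.} 151, 2015. arXiv:1311.0173.

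\bibitem{DHPT} I.~Diakonikolas, S.~B. Hopkins, A.~Pensia and S.~Tiegel.
SoS certifiability of subgaussian distributions and its algorithmic applications.
STOC 2025.

\bibitem{DKN} I.~Diakonikolas, D.~M. Kane and J.~Nelson.
Bounded independence fools degree-2 threshold functions. FOCS 2010.

\bibitem{FF} K.~Fang and H.~Fawzi.
The sum-of-squares hierarchy on the sphere, and applications in quantum
information theory. \emph{Math. Program.} 190, 2021. arXiv:1908.05155.

\bibitem{KNW} D.~M. Kane, J.~Nelson and D.~P. Woodruff.
On the exact space complexity of sketching and streaming small norms. SODA 2010.

\bibitem{KKK} S.~Karmalkar, A.~R. Klivans and P.~K. Kothari.
List-decodable linear regression. NeurIPS 2019. arXiv:1905.05679.

\bibitem{Nes} Yu.~Nesterov.
Random walk in a simplex and quadratic optimization over convex polytopes.
CORE Discussion Paper 2003/71, 2003.

\bibitem{PR} V.~Powers and B.~Reznick.
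Polynomials that are positive on an interval.
\emph{Trans. Amer. Math. Soc.} 352, 2000.

\bibitem{RW} P.~Raghavendra and B.~Weitz.
On the bit complexity of sum-of-squares proofs. ICALP 2017.

\bibitem{RY} P.~Raghavendra and M.~Yau.
List decodable learning via sum of squares. SODA 2020. arXiv:1905.04660.

\bibitem{Rez} B.~Reznick.
Uniform denominators in Hilbert's seventeenth problem. \emph{Math. Z.} 220, 1995.

\bibitem{Sto} A.~Storozhenko.
On the SoS certifiability of log-concave distributions. arXiv:2609.30105, 2026.

\end{thebibliography}

\appendix

\section{Dropping the condition on odd exponents}\label{app:bss}

This appendix supports Remark~\ref{rem:hyp} and is not used in the proofs above.
Let $W$ be a space of real $N\times N$ matrices of dimension $d\ge N$, identified
with $\R^d$ through any Frobenius-orthonormal basis. Let $y,z$ be independent and
uniform on the sphere of radius $\sqrt N$ in $\R^N$. Let $X$ be the orthogonal
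projection of $yz^\top$ onto $W$. Then $\ip{X,U}=y^\top Uz$ for $U\in W$, so $X$
is isotropic.

\begin{proposition}
Fix $0<\theta<1/2$ and $0<\delta<1/2$, and let $N$ be large.
\begin{enumerate}
\item If $\|U\|_{\mathrm{op}}\le N^{-\theta}\|U\|_F$ for all $U\in W$, then $X$
satisfies \textup{(a)--(d)} with $C=1$, with $c_h=2h$, and with tail constants
that depend only on $\theta$.
\item If $W$ contains a matrix of rank one, then
$Q(0,\delta)=\Omega(\delta\log(1/\delta))$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $Z=y^\top Uz$; its odd moments vanish. A standard Gaussian vector $g$ is
distributed as $y$ times an independent scalar with second moment $1$. Hence
\[
\E Z^{2h}=\kappa\,(2h-1)!!\ \E\|Ug\|^{2h},
\]
where $\kappa=\kappa(h,N)\le1$ tends to $1$ as $N\to\infty$. By Wick's formula,
$\E\|Ug\|^{2h}$ is a sum of $(2h-1)!!$ products of traces $\tr((U^\top U)^\ell)$.
In each product the values of $\ell$ add up to $h$, and exactly one product has
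all $\ell=1$. Each trace is the squared Frobenius norm of an alternating product
of $\ell$ factors $U$ and $U^\top$. So Cauchy--Schwarz gives an SoS proof that it
is at most $\|U\|_F^{2\ell}$. This proves (c) with $c_h=2h$.

Now let $\|U\|_F=1$. The traces with $\ell\ge2$ are at most $N^{-2\theta}$, so
each moment of $Z$ tends to the standard Gaussian moment, uniformly in $U$. This
gives (a) by the method of moments, and (d) by polarization.

For even $q$, Gaussian concentration of $\|Ug\|$ gives
$(\E Z^q)^{1/q}=O(\sqrt q+qN^{-\theta})$. Also $|Z|\le N^{1-\theta}$ always. Use
the first bound for $q\le N$ and the second for $q>N$. We get
$(\E Z^q)^{1/q}=O(q^{1-\theta})$, which gives (b) with $1+\eps=1/(1-\theta)$. (The
tail bound in~\cite{BKRTV} has no prefactor $2$. It can be removed here by
enlarging $c$: since $Z$ is distributed as $\|Uz\|\,y_1$, we have
$\Pr[|Z|<s]=\Omega(s)$ for $s\le1$.)

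(2) For a unit matrix $U$ of rank one, $Z$ tends in law to a product of two
independent standard Gaussians. The density of that product is
$\Theta(\log(1/|s|))$ near $s=0$.
\end{proof}

Suppose that (a)--(d), with $c_h=2h$, were enough to certify the bound $O(\delta)$
in quasi-polynomial time. For a small constant $\delta$, running the certifier on
samples of $X$ would distinguish the two cases of the proposition. This is the best
separable state problem with completeness $1$ and soundness $N^{-2\theta}$. The
fastest algorithm for it that we know of, due to Anderson, Hopkins and
Rajaraman~\cite{AHR}, takes time $N^{O(N^{1/2-\theta})}$.

\end{document}
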